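\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,geometry}
\setenumerate[1]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{dfs}[thm]{Definitions}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\onto}{\twoheadrightarrow}

\title{On abstract groups that represent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

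\begin{document}
\maketitle

\begin{abstract}
A theory can be rebuilt from a groupoid of its models, provided that the groupoid carries a suitable topology. We show that a single group with no topology is enough. Every consistent countable theory of coherent or classical first order logic has a canonical model in sheaves on the Cantor space. We prove that the automorphism group of this model, as an abstract group, determines the theory up to Morita equivalence. The classifying topos is a category of representations of the group, and isomorphisms between two such groups, modulo inner automorphisms, correspond bijectively to equivalences between the toposes. The group always has the small index property. After the choice of a large enough cardinal, an abstract group likewise determines any Grothendieck topos, with or without points.
\end{abstract}

\tableofcontents

\section{Introduction}

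\paragraph{Recovering theories from symmetries.}
How much of a theory can be read off from the symmetries of its models? An $\omega$-categorical theory is determined, up to bi-interpretation, by the topological automorphism group of its countable model \cite{AZ}. Two obstacles prevent this from being a general principle.

The first is that one set-based model cannot see the whole of a typical theory. The usual remedy is to pass to a groupoid of models, and Wrigley \cite{W} has characterised the groupoids that can be made into open topological groupoids representing a given theory. The second is that the topology is additional data, which the algebra does not determine. Evans and Hewitt \cite{EH} found two $\omega$-categorical structures that are not bi-interpretable although their automorphism groups are isomorphic as abstract groups.

\paragraph{Our contribution.}
We remove both obstacles, for all theories. Instead of collecting many models into a groupoid, we assemble them into one sheaf of models, chosen generically, and take the automorphism group of this sheaf. For a countable theory $\T$ the sheaf lives on the Cantor space and is unique up to isomorphism. Writing $\Gamma(\T)$ for its automorphism group, we prove that
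\[
\T \text{ and } \T' \text{ are Morita equivalent} \iff \Gamma(\T)\cong\Gamma(\T') \text{ as abstract groups.}
\]
The theories may be coherent or classical, and they need not be complete, categorical or tame in any sense. For complete classical theories with infinite models, Morita equivalence is bi-interpretability.

Our main result (Theorem \ref{main}) says more. Every subgroup of $\Gamma(\T)$ of index below the continuum is open. The classifying topos of $\T$ is a category of representations of $\Gamma(\T)$, defined in purely group-theoretic terms. Every abstract isomorphism $\Gamma(\T)\cong\Gamma(\T')$ is induced by an essentially unique Morita equivalence. The proof applies to pretoposes of any size, and so yields a complete group invariant for arbitrary Grothendieck toposes (Corollary \ref{coro:topos}).

Two limits of the result should be stated. For uncountable theories the group depends on an auxiliary cardinal, which must be the same for the theories being compared. Moreover, our model is a sheaf. We do not determine when the abstract automorphism group of an ordinary model suffices.

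\paragraph{Review of the previous literature.}
The reconstruction theorems closest to ours use the following invariants.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ll@{}}
\toprule
Theories & Invariant\\
\midrule
\emph{$\omega$-categorical, and some generalisations} & a topological group \cite{AZ,Car,BYT}\\
\emph{Complete, classical and countable} & a topological groupoid, up to isomorphism \cite{BY}\\
\emph{Geometric, with enough points} & a topological groupoid, up to Morita equivalence \cite{BM,AF,W,W2}\\
\emph{Geometric} & a localic groupoid, up to Morita equivalence \cite{JT}\\
\bottomrule
\end{tabular}
\end{center}
A parallel tradition equips the category of models with ultraproducts \cite{Mak,Lur}. Reconstruction from an abstract group is known for classes of $\omega$-categorical structures, through the small index property \cite{HHLS} or Rubin's interpretations \cite{Rub2}; see the introduction of \cite{NGMP} for a recent account.

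The nearest predecessor is the work of Ben Yaacov \cite{BY}. His groupoid is built from a `universal Skolem sort', which is shown to be unique by a back-and-forth argument. Our generic tower is the analogue of this sort for an arbitrary pretopos. It is a projective Fra\"iss\'e limit \cite{IS,Kub}, and is related to the projective covers of Barr \cite{Barr} and the w-contractible covers of Bhatt and Scholze \cite{BS}. What is new here is that its abstract automorphism group remembers the theory.

Our group-theoretic tools also have a history. The commutator arguments go back to Anderson \cite{And}, and the use of infinite products to control subgroups of small index to Dixon, Neumann and Thomas \cite{DNT}. For the trivial theory our group is $\Homeo(2^\omega)$, whose small index property is due to Truss \cite{Truss}. Mayr and Ru\v{s}kuc \cite{MR} prove this property for filtered Boolean powers of certain finite algebras, and Lascar and Shelah \cite{LS} for uncountable saturated structures. The idea of recovering a space or a groupoid from a group of local symmetries comes from Rubin \cite{Rub1} and from the theory of topological full groups \cite{GPS,Mat}. Those theorems concern faithful actions on the underlying space. Our group usually does not act faithfully on the Cantor space, and we must recover the automorphism groups of the individual models along with their topologies.

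\paragraph{Overview.}
\begin{enumerate}[label=(\arabic*)]
\item Section \ref{sec:prelim} recalls what we need about pretoposes and pro-objects.
\item Section \ref{sec:statement} constructs the group and states the reconstruction theorem.
\item The proof occupies Sections \ref{sec:picture} to \ref{sec:proof}. Our method is outlined in Section \ref{sec:method}.
\item Section \ref{sec:applications} applies the theorem to countable theories, to groupoids of models and to toposes.
\item Section \ref{sec:example} computes the group of an $\omega$-categorical theory.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We adopt the following conventions.
\begin{enumerate}
\item Toposes are Grothendieck toposes, and pretoposes are essentially small. We write $|\C|$ for the number of arrows in a skeleton of $\C$.
\item A \emph{cover} is a regular epimorphism, written $\onto$. A \emph{sum} is a finite coproduct.
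\item Subgroups and isomorphisms of groups are abstract, and $[x,y]=xyx^{-1}y^{-1}$.
\end{enumerate}

\subsection{Theories and pretoposes}

A coherent theory $\T$ has a pretopos $\C_\T$, obtained from its category of formulae by adding sums and quotients. Its models in a topos are the functors on $\C_\T$ that preserve finite limits, sums and covers. Classical theories are included by Morleyization. Two theories are \emph{Morita equivalent} if their pretoposes are equivalent. See \cite[\S\S D1, D3]{Ele} for this material, and \cite{Har} for the comparison with $\T^{\rm eq}$.

Let $\D$ be an essentially small category which is regular and extensive. We write $\Sh(\D)$ for the topos of presheaves that send sums to products and satisfy descent along covers. The Yoneda embedding $\D\to\Sh(\D)$ preserves sums, images and all limits that exist in $\D$. We use the following standard description \cite[\S D3.3]{Ele}.

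\begin{lem}\label{lem:coherent}
The coherent objects of $\Sh(\D)$ are the quotients of objects of $\D$ by equivalence relations in $\D$. They are closed under finite limits and images, and a coherent subobject of an object of $\D$ lies in $\D$.
\end{lem}

In particular, a pretopos $\C$ is the category of coherent objects of $\Sh(\C)$. The classifying topos of $\T$ is $\Sh(\C_\T)$.

\subsection{Pro-objects}

For a pretopos $\C$, the category $\Pro(\C)$ has the following properties \cite{Barr}, \cite[\S 6.1]{Lur}.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item It is complete, regular and extensive. Finite limits, sums and images are computed levelwise.
\item\label{P2} If $C\in\C$, then $\Hom(-,C)$ sends cofiltered limits to filtered colimits.
\item\label{P3} Images commute with cofiltered limits. In particular, a cofiltered limit of covers is a cover.
\end{enumerate}
A subobject of a pro-object $Y$ is \emph{definable} if it is the preimage of a subobject in $\C$ under a map $Y\to C$ with $C\in\C$. Since images are computed levelwise, every subobject is a directed intersection of definable ones.

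The \emph{weight} of $Y$ is the number of maps from $Y$ to objects of a skeleton of $\C$. If $\mu\geq|\C|$ is infinite, the objects of weight at most $\mu$ are closed under sums, subobjects and limits of diagrams of size at most $\mu$. There are at most $2^\mu$ of them up to isomorphism, with at most $2^\mu$ maps between any two.

\begin{df}
A cardinal $\lambda$ is \emph{admissible} for $\C$ in either of two cases.
\begin{enumerate}
\item $|\C|\leq\lambda=\aleph_0$. We then put $\D=\C$.
\item $\lambda>|\C|$ is an uncountable strong limit cardinal of cofinality $\omega$. We then let $\D\subseteq\Pro(\C)$ be the full subcategory of objects of weight less than $\lambda$.
\end{enumerate}
A set or an index is \emph{small} if it has cardinality less than $2^\lambda$.
\end{df}

Any set of pretoposes has a common admissible cardinal. A reader interested only in countable theories may take $\lambda=\aleph_0$ throughout. We fix $\C$, an admissible $\lambda$, and cardinals $2\leq\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$. In both cases $\mu<\lambda$ implies $2^\mu<\lambda$, and
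\[
\prod_n\lambda_n=\lambda^{\aleph_0}=2^\lambda .
\]

\begin{lem}\label{lem:D}
The category $\D$ is regular and extensive, and $|\D|\leq\lambda$. For each $X\in\D$:
\begin{enumerate}
\item\label{D1} up to isomorphism, the covers of $X$ form the union of an increasing sequence of families, each of which has a fibre product over $X$ in $\D$ that covers every member of the family;
\item\label{D2} for every $\mu<\lambda$, some cover $Y\onto X$ has $\mu$ pairwise disjoint summands, each mapping isomorphically onto $X$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\lambda=\aleph_0$, use finite families and sums of copies of $X$. Otherwise, the first assertion follows from the facts about weight. For \ref{D1}, let the $n$th family consist of the covers of weight at most $\lambda_n$. The projections from its fibre product are cofiltered limits of covers. For \ref{D2}, take the limit of the sums $(F\sqcup\{\infty\})\cdot X$ over finite $F\subseteq\mu$, where the transition maps collapse omitted indices to $\infty$.
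\end{proof}

\section{The reconstruction theorem}\label{sec:statement}

We first attach a group to $\C$. We then describe, without mentioning $\C$, the category that can be built from this group.

\subsection{Generic towers}

A \emph{tower} $Q$ is a sequence of covers $Q_0\twoheadleftarrow Q_1\twoheadleftarrow\cdots$ in $\D$, regarded as a formal pro-object of $\D$. Thus
\[
\Hom(Q,X)=\operatorname{colim}_n\Hom(Q_n,X),\qquad \Hom(Q,Q')=\lim_m\Hom(Q,Q'_m).
\]
The transition maps in the colimit are injective. We write $q_n\colon Q\to Q_n$ for the projections. The \emph{image} of a map $u\colon Q\to X$ is the image of any $Q_n\to X$ representing it, and $u$ is a \emph{cover} if its image is $X$.

\begin{df}
A tower $Q$ is \emph{generic} if, for all covers $u\colon Q\onto X$ and $f\colon Y\onto X$ with $X,Y\in\D$, there is a cover $v\colon Q\onto Y$ such that $fv=u$.
\end{df}

By pulling back $f$, we see that it is enough to check this when $u$ is one of the $q_n$.

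\begin{lem}\label{lem:unique}
\begin{enumerate}
\item There is a generic tower $P$ which covers $1$.
\item If $Q,Q'$ are generic and $u\colon Q\to X$, $u'\colon Q'\to X$ have the same image, then $Q\cong Q'$ over $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $P_0=1$. Once $P_i$ is defined, choose families $\mathcal K_{i,0}\subseteq\mathcal K_{i,1}\subseteq\cdots$ of covers of $P_i$ as in Lemma \ref{lem:D}\ref{D1}. Given $P_n$, pull back the fibre product of $\mathcal K_{i,n}$ to $P_n$ for each $i\leq n$, and let $P_{n+1}$ be the fibre product of these $n+1$ objects over $P_n$. Then $P_{n+1}$ covers every member of $\mathcal K_{i,n}$ over $P_i$.

(ii) We may assume that $u$ and $u'$ are covers. Factor $u$ through some $Q_{n_0}\onto X$. Genericity of $Q'$ gives a cover $Q'_{m_0}\onto Q_{n_0}$ over $X$. Genericity of $Q$ then gives a cover $Q_{n_1}\onto Q'_{m_0}$, with $n_1>n_0$, whose composite to $Q_{n_0}$ is the transition map. Continuing alternately interleaves the two towers, which gives an isomorphism over $X$.
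\end{proof}

\begin{df}
The \emph{group of $\C$} is $\Gamma=\Gamma_\lambda(\C)=\Aut(P)$. A subgroup is \emph{open} if it contains $\Gamma_n=\{\,\gamma\mid p_n\gamma=p_n\,\}$ for some $n$.
\end{df}

An equivalence $\Phi\colon\C\to\C'$ extends to an equivalence $\D\to\D'$ and sends $P$ to a generic tower. By Lemma \ref{lem:unique} there is an isomorphism $\iota\colon\Phi P\to P'$. The resulting isomorphism
\begin{equation}\label{eq:induced}
\Gamma_\lambda(\C)\to\Gamma_\lambda(\C'),\qquad\gamma\mapsto\iota\,\Phi(\gamma)\,\iota^{-1}
\end{equation}
depends, up to inner automorphisms, only on the isomorphism class of $\Phi$.

\subsection{Representations of an abstract group}

\begin{dfs}
\begin{enumerate}
\item A group is \emph{tight} if it has no proper normal subgroup of small index.
\item A \emph{splitting} of a group $G$ is a pair $(A,A')$ of tight subgroups which commute elementwise and whose product $AA'$ has small index in $G$.
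\item A \emph{factor} of $G$ is a component of a splitting that is maximal under componentwise inclusion.
\end{enumerate}
\end{dfs}

Quotients of tight groups are tight. A non-trivial abelian group has a non-zero homomorphism to $\mathbb Q/\mathbb Z$, so tight groups are perfect.

\begin{df}
Suppose that the factors of $G$ form a Boolean algebra under inclusion, on which $G$ acts by conjugation. A \emph{representation} of $G$ is a presheaf $F$ on this Boolean algebra, with maps $g^*\colon F(gAg^{-1})\to F(A)$ for $g\in G$ that are functorial in $g$ and commute with restrictions, such that:
\begin{enumerate}
\item $F$ sends finite partitions to products;
\item (\emph{locality}) elements of the factor complementary to $A$ act trivially on $F(A)$;
\item every $G$-orbit in $\coprod_A F(A)$ is small.
\end{enumerate}
Representations and equivariant maps of presheaves form a category $\Rep(G)$.
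\end{df}

These definitions refer only to $\lambda$ and to the multiplication of $G$.

\subsection{Statement of the reconstruction theorem}

\begin{thm}[Reconstruction from an abstract group]\label{main}
Let $\C$ be a pretopos, let $\lambda$ be admissible for $\C$, and put $\Gamma=\Gamma_\lambda(\C)$.
\begin{enumerate}
\item\label{main1} Every subgroup of $\Gamma$ of index less than $2^\lambda$ is open.
\item\label{main2} The factors of $\Gamma$ form a Boolean algebra, and $\Rep(\Gamma)\simeq\Sh(\D)$. In particular, $\Rep(\Gamma)\simeq\Sh(\C)$ when $\lambda=\aleph_0$.
\item\label{main3} If $\lambda$ is also admissible for $\C'$, then \eqref{eq:induced} defines a bijection
\[
\frac{\{\,\text{equivalences }\C\to\C'\,\}}{\text{natural isomorphism}}\;\cong\;\frac{\{\,\text{abstract isomorphisms }\Gamma_\lambda(\C)\to\Gamma_\lambda(\C')\,\}}{\text{inner automorphisms}}.
\]
\end{enumerate}
\end{thm}

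\section{The big picture}\label{sec:picture}

A generic tower behaves like a Cantor space: it can be cut into pieces, and pieces with the same image can be exchanged. This section makes that precise.

\paragraph{Clopens.}
A \emph{clopen} of a tower $Q$ is a map $Q\to1+1$. It is \emph{defined at level $n$} if it factors through $q_n$. Pulling back the two summands gives a decomposition $Q=U+U^c$ into towers, and we denote the clopen by $U$. The clopens form a Boolean algebra. An automorphism $\gamma$ is \emph{supported in} $U$ if it is the identity on $U^c$, and it \emph{displaces} $U$ if $\gamma U\cap U=0$.

Given $u\colon Q\to X$, let $\Aut(Q/X)$ be the group of automorphisms $\gamma$ with $u\gamma=u$. A clopen $V$ is \emph{full over $X$} if $u|_V$ has the same image as $u$. It is a \emph{moiety over $X$} if both $V$ and $V^c$ are full.

\begin{lem}\label{lem:clopens}
Let $Q$ be generic and let $u\colon Q\to X$ be a map.
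\begin{enumerate}
\item\label{c1} Every clopen of $Q$ is generic. So is $Q\times S$ for every non-empty second countable profinite set $S$.
\item\label{c2} $Q$ can be partitioned into two full clopens. For every $\mu<\lambda$, it contains $\mu$ pairwise disjoint full clopens.
\item\label{c3} An isomorphism over $X$ between clopens with full complements extends to an element of $\Aut(Q/X)$. Hence this group acts transitively on moieties.
\item\label{c4} If $\theta\colon V\to V'$ is any isomorphism over $X$ between clopens, then $V$ has a finite partition on each piece of which $\theta$ agrees with an element of $\Aut(Q/X)$.
\item\label{c5} If $V$ is a generic tower and $v\colon V\to X$ satisfies $\im v\subseteq\im u$, then $v=u\theta$ for an isomorphism $\theta$ from $V$ onto a clopen of $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $u$ is a cover.

\ref{c1} Let $U$ be defined at level $n$, and let $U\onto Y'$ and $Y\onto Y'$ be covers. Lift the cover $Q\onto Y'+U^c_n$ to a cover of $Y+U^c_n$, and restrict to $U$.

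For the second claim, write $S=\lim F_n$ with the $F_n$ finite and the transition maps surjective. Then $Q\times S$ is the tower $(F_n\cdot Q_n)$. A cover of $F_n\cdot Q_n$ is a sum of covers $Y_i\onto Q_n$, indexed by $i\in F_n$. For large $m$, the object $Q_m$ covers every $Y_i$ over $Q_n$. Map the copy of $Q_m$ indexed by $j\in F_m$ onto $Y_i$, where $i$ is the image of $j$.

\ref{c2} Lift $u$ to a cover of $X+X$, or of the object in Lemma \ref{lem:D}\ref{D2}.

\ref{c3} The complements are isomorphic over $X$ by Lemma \ref{lem:unique}. The same lemma shows that any two moieties are isomorphic over $X$.

\ref{c4} Partition $Q$ into full clopens $K_0,K_1$. Part \ref{c3} applies to $\theta$ on each of the four clopens $V\cap K_i\cap\theta^{-1}(V'\cap K_j)$.

\ref{c5} Lift $u$ to a cover of $X+\im v$. The preimage of the second summand is isomorphic to $V$ over $X$.
\end{proof}

\paragraph{Infinite products.}
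For any tower $Q$, the subgroups $\Aut(Q/Q_n)$ form a basis at the identity for a Hausdorff group topology on $\Aut(Q)$. Suppose that $(\gamma_k)$ is a sequence for which $q_n\gamma_k$ and $q_n\gamma_k^{-1}$ are eventually constant for each $n$. The eventual values define mutually inverse endomorphisms of $Q$, so the sequence converges. Thus $\Aut(Q)$ is complete for its two-sided uniformity, and hence completely metrisable. The stabiliser of any clopen is open.

\begin{lem}\label{lem:product}
Let $W_0,W_1,\dots$ be pairwise disjoint clopens of $Q$, and let $L_n$ consist of the elements of $\Aut(Q/Q_n)$ supported in $W_n$. The inclusions of the $L_n$ extend to an embedding $\prod_nL_n\to\Aut(Q)$, under which $(\gamma_n)$ agrees with $\gamma_n$ on $W_n$.
\end{lem}
\begin{proof}
The $\gamma_n$ commute and tend to the identity, so the partial products and their inverses satisfy the condition above. Passing to the limit gives a homomorphism. The limit agrees with $\gamma_n$ on $W_n$, which gives injectivity.
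\end{proof}

\paragraph{Points.}
Let $B$ be the Boolean algebra of clopens of $P$, and let $Z$ be its Stone space. We write $\Gamma_U\cong\Aut(U)$ for the group of automorphisms supported in $U$, and put
\[
\Gamma_{U,n}=\Gamma_U\cap\Gamma_n\cong\Aut(U/P_n).
\]
If $U\neq0$ this group is non-trivial, since it exchanges two moieties of $U$. Note also that $[\Gamma:\Gamma_n]\leq|\Hom(P,P_n)|\leq\lambda$.

\begin{lem}\label{lem:orbits}
Every $z\in Z$ is moved by each $\Gamma_n$, and $|\Gamma z|\geq2^\lambda$.
\end{lem}
\begin{proof}
Partition $P$ into two moieties over $P_n$, one of which contains $z$. For $2\leq\mu<\lambda$ there are $\mu$ disjoint moieties over $P_n$, and $\Gamma_n$ is transitive on moieties. So $\Gamma_nz$ meets $\mu$ pairwise disjoint clopens.

It follows that every non-empty open subset of $\Gamma$ contains $\mu$ non-empty open subsets whose elements send $z$ into pairwise disjoint clopens. Fix a complete metric and iterate this, with $\mu=\lambda_k$ at the $k$th step, choosing the open sets with nested closures and diameters tending to $0$. The $\prod_k\lambda_k=2^\lambda$ branches yield elements of $\Gamma$ with distinct values at $z$.
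\end{proof}

\subsection{Our method}\label{sec:method}

The proof of Theorem \ref{main} has four steps.
\begin{enumerate}[label=(\Alph*)]
\item We show that every group $\Aut(Q/X)$ with $Q$ generic is tight (Proposition \ref{prop:tight}). This is where sheaves of models differ from set-based models, whose automorphism groups can have many finite quotients.
\item We deduce that subgroups of small index are open (Proposition \ref{prop:sip}). This recovers the topology of $\Gamma$.
\item We identify the factors of $\Gamma$ with the groups $\Gamma_U$ (Proposition \ref{prop:factors}). This recovers the space $Z$.
\item We identify representations with sheaves on $\D$, and find $\C$ among them (Section \ref{sec:proof}).
\end{enumerate}

\section{Subgroups of small index}

\paragraph{Normal subgroups.}
We will use a familiar commutator identity in this section and the next.

\begin{lem}\label{lem:comm}
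Let $L$ be a group of automorphisms of a tower, all supported in $V$. If a subgroup $N$ is normalised by $L$ and contains an element $a$ displacing $V$, then $[L,L]\subseteq N$.
\end{lem}
\begin{proof}
Let $x,y\in L$. The element $ax^{-1}a^{-1}$ is supported in $aV$, so it commutes with $y$. Therefore $[x,y]=[[x,a],y]\in N$.
\end{proof}

\begin{prop}\label{prop:tight}
Let $Q$ be generic and let $u\colon Q\to X$ be a map. Then $G=\Aut(Q/X)$ is tight, and each of its proper subgroups has index at least $\lambda$.
\end{prop}
\begin{proof}
After discarding finitely many terms, we may assume that $u$ factors through $Q_0$. `Full' and `moiety' are meant over $X$, and $G_V$ denotes the subgroup of $G$ supported in $V$. Let $N$ be a normal subgroup of small index.

\emph{Step 1: $N$ contains $[G_V,G_V]$ for every moiety $V$.} By repeated halving, choose pairwise disjoint full clopens $W_0,W_1,\dots$. Inside $W_n$, choose pairwise disjoint clopens $V_{n,\alpha}$ for $\alpha<\lambda_n$, each with the same image in $Q_n$ as $W_n$. These are moieties. By Lemma \ref{lem:unique} there is $\tau_{n,\alpha}\in\Aut(Q/Q_n)$, supported in $W_n$, which carries $V_{n,0}$ onto $V_{n,\alpha}$.

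For $f\in\prod_n\lambda_n$, Lemma \ref{lem:product} provides the product $\tau_f=\prod_n\tau_{n,f(n)}\in G$. There are $2^\lambda$ choices of $f$, so $\tau_f\tau_g^{-1}\in N$ for some $f\neq g$. If $f(n)\neq g(n)$, this element displaces the moiety $V_{n,g(n)}$. The claim follows from Lemma \ref{lem:comm}, since all moieties are conjugate.

\emph{Step 2: $N$ contains $G_V$ for every moiety $V$.} Partition $V^c$ into full clopens $V_1,V_2$, and let $S=\mathbb Z\cup\{-\infty,+\infty\}$ be the two-point compactification of $\mathbb Z$. By Lemmas \ref{lem:clopens}\ref{c1} and \ref{lem:unique}, we have $V\times(S\setminus\{0\})\cong V_1$ over $X$. We may therefore identify the moiety $V+V_1$ with $V\times S$ in such a way that $V=V\times\{0\}$.

Let $\sigma\in G_{V+V_1}$ be induced by $k\mapsto k+1$. Given $x\in G_V$, let $y$ act as $x\times\mathrm{id}$ on $V\times[0,+\infty]$ and trivially elsewhere. Then $x=[y,\sigma]$, which lies in $N$ by Step 1.

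\emph{Step 3: the groups $G_V$, for $V$ a moiety, generate $G$.} Let $\gamma\in G$, and partition $Q$ into full clopens $V_0,V_1$. Choose $n$ so that $V_0$ and $\gamma V_1$ are defined at level $n$, and partition $Q$ into clopens $K_0,K_1$ that are full over $Q_n$. Then
\[
V=V_0\cap K_0\qquad\text{and}\qquad W=\gamma V_1\cap K_1
\]
are full, and $W$ is disjoint from both $V$ and $\gamma V$. Partition $W$ into full clopens $W',W''$. Inside the generic tower $(W'')^c$, the complements of $V$ and $\gamma V$ contain $W'$ and so are full. By Lemma \ref{lem:clopens}\ref{c3}, some $\delta\in G$ supported in the moiety $(W'')^c$ agrees with $\gamma$ on $V$. Now $\delta^{-1}\gamma$ is supported in the moiety $V^c$.

Thus $N=G$. Finally, a subgroup of index $\mu<\lambda$ contains a normal subgroup of index at most $\mu^\mu<\lambda$, and so equals $G$.
\end{proof}

\paragraph{Arbitrary subgroups.}
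We can now prove Theorem \ref{main}\ref{main1}.

\begin{prop}\label{prop:sip}
Every subgroup $H\subseteq\Gamma$ of small index is open.
\end{prop}
\begin{proof}
Call a clopen $W$ \emph{good} if $\Gamma_{W,n}\subseteq H$ for some $n$. A subclopen of a good clopen is good. If $W,W'$ are disjoint and defined at level $n$, then $\Gamma_{W+W',n}=\Gamma_{W,n}\times\Gamma_{W',n}$. Hence the good clopens form an ideal of $B$. This ideal is $H$-invariant, because conjugates of open subgroups are open.

Suppose that $P$ is not good. Then the set of points of $Z$ lying in no good clopen is non-empty and $H$-invariant. It is infinite, since a finite $H$-orbit would generate a small $\Gamma$-orbit, contrary to Lemma \ref{lem:orbits}. An infinite subset of a Stone space meets each term of some sequence of pairwise disjoint clopens. We thus obtain disjoint clopens $W_0,W_1,\dots$, none of which is good.

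Put $L_n=\Gamma_{W_n,n}$, and regard $L=\prod_nL_n$ as a subgroup of $\Gamma$ by Lemma \ref{lem:product}. Let $H_n\subseteq L_n$ be the projection of $H\cap L$. If every $H_n$ were proper, Proposition \ref{prop:tight} would give
\[
[L:H\cap L]\geq\prod_n[L_n:H_n]\geq\lambda^{\aleph_0}=2^\lambda .
\]
So $H_n=L_n$ for some $n$. The subgroup $H\cap L_n$ is normalised by $H\cap L$, and hence by $H_n=L_n$. It has small index in the tight group $L_n$, so $L_n\subseteq H$. This makes $W_n$ good, a contradiction. Therefore $P$ is good, that is, $H$ is open.
\end{proof}

\section{The factors of the group}

The action of $\Gamma$ on $Z$ usually has a large kernel, whose elements act inside the individual models. The next result recovers the whole of $\Gamma_U$, including its part in this kernel.

\begin{prop}\label{prop:factors}
The maximal splittings of $\Gamma$ are the pairs $(\Gamma_U,\Gamma_{U^c})$ with $U\in B$. The map $U\mapsto\Gamma_U$ is a $\Gamma$-equivariant isomorphism from $B$ onto the poset of factors.
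\end{prop}
\begin{proof}
The groups $\Gamma_U$ and $\Gamma_{U^c}$ commute and are tight, and their product is the stabiliser of $U$, which is open. So they form a splitting. Moreover $\Gamma_U\subseteq\Gamma_V$ if and only if $U\subseteq V$. It therefore suffices to prove that any splitting $(A,A')$ is contained in some $(\Gamma_U,\Gamma_{U^c})$.

By Proposition \ref{prop:sip}, $AA'$ contains some $\Gamma_n$, which then normalises both $A$ and $A'$. If an element of $A$ moves $z\in Z$, it displaces a clopen neighbourhood $V$ of $z$. As $\Gamma_{V,n}$ is perfect, Lemma \ref{lem:comm} gives $\Gamma_{V,n}\subseteq A$. The same holds for $A'$.

No point is moved by both $A$ and $A'$, since otherwise the abelian group $A\cap A'$ would contain a non-trivial perfect group $\Gamma_{V,n}$. Every point is moved by $\Gamma_n$, and hence by $A$ or $A'$. The two open sets of moved points thus partition $Z$. Let $U$ be the clopen of points moved by $A$.

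By compactness, $U^c$ has a finite partition into clopens $V$ with $\Gamma_{V,n}\subseteq A'$. Fix one of them. The group $A$ fixes every point of $V$, so restriction defines a homomorphism $A\to\Aut(V)$. Its image $C$ is tight and centralises $\Aut(V/P_n)$. Hence $C\cap\Aut(V/P_n)$ is a central subgroup of $C$, of index at most $|\Hom(V,P_n)|\leq\lambda$. Tightness forces this subgroup to be all of $C$. So $C$ is abelian, and being perfect it is trivial.

Thus $A\subseteq\Gamma_U$. By symmetry, $A'\subseteq\Gamma_{U^c}$.
\end{proof}

From now on we regard representations of $\Gamma$ as presheaves on $B$. Locality says that $\Gamma_{U^c}$ acts trivially on $F(U)$.

\section{The proof of the reconstruction theorem}\label{sec:proof}

\paragraph{From sheaves to representations.}
For $\mathcal G\in\Sh(\D)$ and $U\in B$, put
\[
\Lambda\mathcal G(U)=\operatorname{colim}_n\mathcal G(U_n).
\]
This is functorial in maps of towers, so $\Gamma$ acts on the presheaf $\Lambda\mathcal G$ and locality holds. Partitions are sent to products, and every section has an open stabiliser. We obtain a functor $\Lambda\colon\Sh(\D)\to\Rep(\Gamma)$. It sends $X\in\D$ to the representation $h_X$ given by $h_X(U)=\Hom(U,X)$.

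The functor $X\mapsto h_X$ preserves finite limits. It preserves sums, since a map $U\to X+Y$ is a partition of $U$ together with maps from the two pieces to $X$ and $Y$. If $Y\onto X$ is a cover, then $h_Y(U)\to h_X(U)$ is surjective for every $U$, by genericity applied to the image of a given map $U\to X$. It follows that, for any representation $F$, the presheaf
\[
RF(X)=\Hom_{\Rep(\Gamma)}(h_X,F)
\]
is a sheaf on $\D$.

Every $X\in\D$ is covered by a clopen of $P$, because $P$ covers $1+X$.

\begin{lem}\label{lem:yoneda}
If $U\in B$ and $u\colon U\onto X$ is a cover, then evaluation at $u$ is a bijection from $RF(X)$ to the set of sections in $F(U)$ fixed by $\Aut(U/X)$.
\end{lem}
\begin{proof}
Any isomorphism $\theta\colon V\to V'$ between clopens of $P$ agrees piecewise with elements $\gamma_i\in\Gamma$, by Lemma \ref{lem:clopens}\ref{c4} applied over $1$. Gluing the maps $\gamma_i^*$ gives a map $\theta^*\colon F(V')\to F(V)$. By locality it does not depend on the choices. It is functorial in $\theta$, and it commutes with restrictions and with morphisms of representations.

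By Lemma \ref{lem:clopens}\ref{c5}, every $v\in h_X(V)$ has the form $u\theta$, where $\theta$ is an isomorphism from $V$ onto a clopen of $U$. So a morphism $h_X\to F$ is determined by its value at $u$, and this value is fixed by $\Aut(U/X)$.

Conversely, let $s\in F(U)$ be fixed, and define $\phi(u\theta)=\theta^*(s|_{\theta V})$. Suppose that $u\theta=u\theta'$. Then $\theta'\theta^{-1}$ is an isomorphism over $X$ between clopens of $U$, so it agrees piecewise with elements of $\Aut(U/X)$. These elements fix $s$, and so $\theta$ and $\theta'$ give the same value. Thus $\phi$ is well defined. It commutes with restrictions and with $\Gamma$ by construction, and $\phi(u)=s$.
\end{proof}

\begin{prop}\label{prop:equiv}
The functors $\Lambda$ and $R$ are quasi-inverse equivalences.
\end{prop}
\begin{proof}
By Lemma \ref{lem:yoneda}, the natural map $\Lambda RF\to F$ is given at $U$ by
\[
\operatorname{colim}_nF(U)^{\Aut(U/U_n)}\to F(U).
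\]
Each section has a small orbit, and hence an open stabiliser by Proposition \ref{prop:sip}. So this map is bijective.

For a cover $u\colon U\onto X$, the natural map $\mathcal G\to R\Lambda\mathcal G$ is given at $X$ by
\[
u^*\colon\mathcal G(X)\to\Lambda\mathcal G(U)^{\Aut(U/X)}.
\]
This is injective, because restriction along covers is injective in a sheaf. Take a fixed section $y^*s$, where $s\in\mathcal G(Y)$ and $u$ factors as $U\xrightarrow{y}Y\to X$ with both maps covers. Lift $u$ to a cover $w\colon U\onto Y\times_XY$. By Lemma \ref{lem:unique}, the two covers $\pi_iw\colon U\onto Y$ have the form $y\gamma_i$ with $\gamma_i\in\Aut(U)$, and necessarily $u\gamma_i=u$. Hence
\[
w^*\pi_1^*s=y^*s=w^*\pi_2^*s .
\]
As $w^*$ is injective, $\pi_1^*s=\pi_2^*s$. So $s$ descends to $X$, which proves surjectivity.
\end{proof}

Together with Proposition \ref{prop:factors}, this proves Theorem \ref{main}\ref{main2}.

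\paragraph{From the topos to the pretopos.}
When $\lambda=\aleph_0$, the pretopos $\C$ consists of the coherent objects of $\Sh(\D)$. For uncountable $\lambda$ we need one further step.

Let $X$ be a coherent object. Call a coherent subobject $A\subseteq X$ \emph{isolated} if every downward directed family of coherent subobjects whose meet lies in $A$ has a member that lies in $A$. Call $X$ \emph{discrete} if its diagonal is isolated in $X\times X$.

\begin{lem}\label{lem:intrinsic}
If $\lambda$ is uncountable, then $\C$ consists of those discrete objects of $\Sh(\D)$ which are isolated in every discrete object containing them.
\end{lem}
\begin{proof}
A subobject in $\D$ of an object $Y\in\D$ is isolated if and only if it is definable. One implication follows from \ref{P2}, and the other holds because every subobject is a directed intersection of definable ones.

We claim that the discrete objects are exactly the coherent subobjects of objects of $\C$. Such a subobject lies in $\D$ and has a definable diagonal, so it is discrete.

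Conversely, let $X=Y/E$ be discrete, with $Y$ and $E$ in $\D$. Write $E$ as a directed intersection of definable subobjects $E_i\subseteq Y\times Y$. The image of $E_i$ in $X\times X$ has preimage $E\circ E_i\circ E$. By \ref{P3}, these preimages intersect in $E\circ E\circ E=E$, so the images meet in the diagonal. As $X$ is discrete, some $E_i$ is contained in $E$. Thus $E$ is definable.

Hence $E=(f\times f)^{-1}(E')$ for a map $f\colon Y\to C$ and a relation $E'\subseteq C\times C$ in $\C$. This relation restricts to an equivalence relation on $\im f$, which is a directed intersection of subobjects of $C$ in $\C$. Applying \ref{P2} to reflexivity, symmetry and transitivity, we find that $E'$ restricts to an equivalence relation on one of these subobjects, say $C'$. The map $Y\to C'/E'$ has kernel pair $E$, so $X$ embeds in $C'/E'\in\C$. This proves the claim.

Now let $X\in\C$, and suppose that $X\subseteq X'$ with $X'$ discrete. Embed $X'$ in some $C\in\C$. Then $X\to C$ is a monomorphism of $\C$, so $X$ is definable, and hence isolated, in $X'$. Conversely, suppose that $X$ satisfies the condition of the lemma, and embed it in some $C\in\C$. Then $X$ is isolated, and hence definable, in $C$. So $X\in\C$.
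\end{proof}

\paragraph{From isomorphisms to equivalences.}

\begin{proof}[Proof of Theorem \ref{main}\ref{main3}]
Let $\theta\colon\Gamma\to\Gamma'$ be an abstract isomorphism. It carries factors to factors, and so transport of structure gives an equivalence $\theta_*\colon\Rep(\Gamma)\to\Rep(\Gamma')$. By Proposition \ref{prop:equiv}, we obtain an equivalence $\Sh(\D)\to\Sh(\D')$.

By Lemma \ref{lem:coherent} or Lemma \ref{lem:intrinsic}, according to the value of $\lambda$, this restricts to an equivalence $\Phi\colon\C\to\C'$. Since it preserves limits, it agrees on $\D$ with the extension of $\Phi$ to pro-objects. We therefore have isomorphisms
\begin{equation}\label{eq:transport}
\theta_*h_X\cong h_{\Phi X},\qquad\text{natural in }X\in\D .
\end{equation}
On global sections these give natural bijections $\beta\colon\Hom(P,X)\to\Hom(P',\Phi X)$ with $\beta(u\gamma)=\beta(u)\theta(\gamma)$. By the Yoneda lemma, $\beta(u)=\Phi(u)\iota^{-1}$ for an isomorphism $\iota\colon\Phi P\to P'$. Then $\Phi(u)\Phi(\gamma)\iota^{-1}=\Phi(u)\iota^{-1}\theta(\gamma)$ for all $u$, so $\theta(\gamma)=\iota\,\Phi(\gamma)\,\iota^{-1}$. This proves surjectivity.

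For injectivity, suppose that $\theta$ is induced by a pair $(\Phi,\iota)$. Then $\theta(\Gamma_U)=\Gamma'_{\iota\Phi U}$, and $u\mapsto\Phi(u)\iota^{-1}$ gives isomorphisms as in \eqref{eq:transport}. The functor $X'\mapsto h_{X'}$ is fully faithful, so $\theta$ determines $\Phi$ up to natural isomorphism. Finally, composing $\theta$ with an inner automorphism only changes $\iota$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Countable theories}

Let $\T$ be a consistent coherent or classical theory in a countable language. Take $\C=\C_\T$ and $\lambda=\aleph_0$, and write $\Gamma(\T)$ for the resulting group. The algebra $B$ is countable, non-trivial and atomless, so $Z$ is the Cantor space.

Each $h_X$ is a sheaf on $Z$, and we saw in Section \ref{sec:proof} that $X\mapsto h_X$ preserves finite limits, sums and covers. It is therefore a model of $\T$ in $\Sh(Z)$, which we call the \emph{generic Cantor model}. Its stalks $M_z$ are countable set-based models. By an \emph{automorphism} of the generic Cantor model we mean a homeomorphism of $Z$ together with an isomorphism of models lying over it.

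\begin{lem}\label{lem:model}
The automorphism group of the generic Cantor model is $\Gamma(\T)$.
\end{lem}
\begin{proof}
Every element of $\Gamma(\T)$ gives an automorphism. Conversely, an automorphism acts naturally on the sets of global sections $\Hom(P,X)$, and so determines an element of $\Gamma(\T)$ by the Yoneda lemma. This action determines the homeomorphism, by taking $X=1+1$. It also determines the action on sections over clopens, since these can be viewed as global sections of $h_{X+1}$.
\end{proof}

The sets $\Hom(P,X)$ form a countable many-sorted structure whose automorphism group is $\Gamma(\T)$. Thus $\Gamma(\T)$ is a closed subgroup of the infinite symmetric group, and Theorem \ref{main} specialises as follows.

\begin{coro}\label{coro:countable}
Let $\T$ and $\T'$ be consistent countable theories, coherent or classical.
\begin{enumerate}
\item The Polish group $\Gamma(\T)$ has the small index property.
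\item The classifying topos of $\T$ is $\Rep(\Gamma(\T))$.
\item The theories are Morita equivalent if and only if $\Gamma(\T)\cong\Gamma(\T')$ as abstract groups.
\item The outer automorphism group of the abstract group $\Gamma(\T)$ is the group of self-equivalences of the classifying topos, taken up to natural isomorphism.
\end{enumerate}
\end{coro}

\subsection{Groupoids of models}

We can now relate our group to the groupoids of \cite{W}. Let $\mathbb X$ be the groupoid whose objects are the stalks $M_z$, for $z\in Z$, and whose arrows are the isomorphisms $M_z\to M_{\gamma z}$ induced by elements $\gamma\in\Gamma(\T)$. We use sections of the sorts over clopens as parameters, each naming its germ wherever it is defined.

\begin{prop}
The groupoid $\mathbb X$ is conservative and eliminates parameters in the sense of \cite{W}.
\end{prop}
\begin{proof}
Let $A\subseteq X$ be a proper subobject in $\C$, and choose a cover $u\colon U\onto X$. If every germ of $u$ lay in $A$, then $u$ would factor through $A$ by compactness of $U$. So the stalks are conservative for coherent formulae. Geometric formulae are joins of coherent ones, and compactness of $U$ reduces an inclusion into such a join to a finite subjoin. Hence the stalks are conservative for geometric formulae too.

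A tuple of parameters is a section $u\colon U\to X$, where $X$ is a product of sorts. We claim that the orbit of its germs is defined by the formula $\im u$. The orbit is certainly contained in this definable set. Conversely, an element of $M_w$ satisfying $\im u$ is the germ of some $v\colon V\to X$ with $\im v\subseteq\im u$. By Lemma \ref{lem:clopens}\ref{c5} and \ref{c4}, we have $v=u\gamma$ near $w$ for some $\gamma\in\Gamma(\T)$. So the element lies in the orbit.
\end{proof}

By the main theorem of \cite{W}, the logical topologies make $\mathbb X$ an open topological groupoid representing $\T$. Theorem \ref{main} shows that this groupoid and its topologies carry no more information about $\T$ than the multiplication table of $\Gamma(\T)$.

\subsection{Arbitrary toposes}

Given any set of toposes, there is a regular cardinal $\kappa$ such that each of them is locally $\kappa$-presentable and has its $\kappa$-presentable objects closed under finite limits. This follows from the uniformization theorem \cite[Theorem 2.19]{AR}. For such a topos $\E$, the $\kappa$-presentable objects form a pretopos $\E_\kappa$, and $\E$ is the free completion of $\E_\kappa$ under $\kappa$-filtered colimits. Hence equivalences $\E\to\E'$ correspond to equivalences $\E_\kappa\to\E'_\kappa$. Choose $\lambda$ admissible for all the pretoposes $\E_\kappa$, and put $\Gamma(\E)=\Gamma_\lambda(\E_\kappa)$.

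\begin{coro}\label{coro:topos}
Let $\E$ and $\E'$ be any Grothendieck toposes, and choose $\kappa$ and $\lambda$ for both as above. Then $\E\simeq\E'$ if and only if $\Gamma(\E)\cong\Gamma(\E')$ as abstract groups. Moreover, equivalences up to natural isomorphism correspond bijectively to group isomorphisms up to inner automorphisms.
\end{coro}

No assumption about points is made, so this applies to every geometric theory, even one without set-based models.

\section{A worked example: $\omega$-categorical theories}\label{sec:example}

Let $\T$ be an $\omega$-categorical theory, let $M$ be its countable model, and put $G=\Aut(M)$. The pretopos $\C_\T$ is the category of continuous discrete $G$-sets with finitely many orbits. We write $C(2^\omega,-)$ for sets of continuous functions on the Cantor space.

\begin{prop}
The generic Cantor model of $\T$ is the constant sheaf with stalk $M$, and
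\[
\Gamma(\T)\cong C(2^\omega,G)\rtimes\Homeo(2^\omega).
\]
\end{prop}
\begin{proof}
The functor $X\mapsto C(2^\omega,X)$ preserves finite limits, so it is represented by a pro-object. This pro-object is indexed by the pairs $(X,u)$ with $u\colon2^\omega\to X$ continuous. The pairs in which the range of $u$ meets every orbit of $X$ form a countable cofinal family whose transition maps are surjective. So the pro-object is a tower $Q$ covering $1$, and these pairs are exactly its covers.

Let $(X,u)$ be such a pair and let $f\colon Y\onto X$ be a cover. In each of the finitely many orbits of $Y$, choose a point $y$ with $f(y)$ in the range of $u$. Choose pairwise disjoint non-empty clopens $V_y\subseteq u^{-1}(f(y))$. Send $V_y$ to $y$, and lift $u$ arbitrarily but continuously on the rest of $2^\omega$. The range of this lift meets every orbit of $Y$. Hence $Q$ is generic, and $Q\cong P$.

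It follows that $Z=2^\omega$ and $h_X(U)=C(U,X)$. An automorphism of the constant sheaf consists of a homeomorphism of the base and a continuous family of automorphisms of $M$. Lemma \ref{lem:model} gives the result.
\end{proof}

Combining Corollary \ref{coro:countable} with the theorem of Coquand, Ahlbrandt and Ziegler \cite{AZ}, we arrive at a statement about groups alone.

\begin{coro}
Let $G$ and $G'$ be the automorphism groups of countable $\omega$-categorical structures. Then $C(2^\omega,G)\rtimes\Homeo(2^\omega)$ has the small index property. It is abstractly isomorphic to $C(2^\omega,G')\rtimes\Homeo(2^\omega)$ if and only if $G$ and $G'$ are isomorphic as topological groups.
\end{coro}

This holds even when $G$ itself fails the small index property. In particular, the two theories of Evans and Hewitt, which the abstract automorphism groups of their countable models cannot tell apart, are distinguished by the abstract automorphism groups of their generic Cantor models.

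\begin{thebibliography}{99}
\small
\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.
\bibitem{AZ} G. Ahlbrandt and M. Ziegler, Quasi finitely axiomatizable totally categorical theories, \emph{Ann. Pure Appl. Logic} 30 (1986).
\bibitem{And} R. D. Anderson, The algebraic simplicity of certain groups of homeomorphisms, \emph{Amer. J. Math.} 80 (1958).
\bibitem{AF} S. Awodey and H. Forssell, First-order logical duality, \emph{Ann. Pure Appl. Logic} 164 (2013).
\bibitem{Barr} M. Barr, Representation of categories, \emph{J. Pure Appl. Algebra} 41 (1986).
\bibitem{BY} I. Ben Yaacov, Reconstruction of non-$\aleph_0$-categorical theories, \emph{J. Symb. Log.} 87 (2022).
\bibitem{BYT} I. Ben Yaacov and T. Tsankov, Locally $\aleph_0$-categorical theories and locally Roelcke precompact groups, arXiv:2603.09711.
\bibitem{BS} B. Bhatt and P. Scholze, The pro-\'etale topology for schemes, \emph{Ast\'erisque} 369 (2015).
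\bibitem{BM} C. Butz and I. Moerdijk, Representing topoi by topological groupoids, \emph{J. Pure Appl. Algebra} 130 (1998).
\bibitem{Car} O. Caramello, Topological Galois theory, \emph{Adv. Math.} 291 (2016).
\bibitem{DNT} J. D. Dixon, P. M. Neumann and S. Thomas, Subgroups of small index in infinite symmetric groups, \emph{Bull. London Math. Soc.} 18 (1986).
\bibitem{EH} D. M. Evans and P. R. Hewitt, Counterexamples to a conjecture on relative categoricity, \emph{Ann. Pure Appl. Logic} 46 (1990).
\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, Full groups of Cantor minimal systems, \emph{Israel J. Math.} 111 (1999).
\bibitem{Har} V. Harnik, Model theory vs.\ categorical logic: two approaches to pretopos completion (a.k.a.\ $T^{\rm eq}$), in \emph{Models, logics, and higher-dimensional categories}, Amer. Math. Soc., 2011.
\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph, \emph{J. London Math. Soc.} 48 (1993).
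\bibitem{IS} T. Irwin and S. Solecki, Projective Fra\"iss\'e limits and the pseudo-arc, \emph{Trans. Amer. Math. Soc.} 358 (2006).
\bibitem{Ele} P. T. Johnstone, \emph{Sketches of an elephant}, Oxford University Press, 2002.
\bibitem{JT} A. Joyal and M. Tierney, An extension of the Galois theory of Grothendieck, \emph{Mem. Amer. Math. Soc.} 309 (1984).
\bibitem{Kub} W. Kubi\'s, Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures, \emph{Ann. Pure Appl. Logic} 165 (2014).
\bibitem{LS} D. Lascar and S. Shelah, Uncountable saturated structures have the small index property, \emph{Bull. London Math. Soc.} 25 (1993).
\bibitem{Lur} J. Lurie, \emph{Ultracategories}, preprint.
\bibitem{Mak} M. Makkai, Stone duality for first order logic, \emph{Adv. Math.} 65 (1987).
\bibitem{Mat} H. Matui, Topological full groups of one-sided shifts of finite type, \emph{J. Reine Angew. Math.} 705 (2015).
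\bibitem{MR} P. Mayr and N. Ru\v{s}kuc, Filtered Boolean powers of finite simple non-abelian Mal'cev algebras, preprint, 2024.
\bibitem{NGMP} J. de la Nuez Gonz\'alez, Z. Ghadernezhad, P. Marimon and M. Pinsker, Minimal and intrinsic topologies on monoids of elementary embeddings, arXiv:2603.28419.
\bibitem{Rub1} M. Rubin, On the reconstruction of topological spaces from their groups of homeomorphisms, \emph{Trans. Amer. Math. Soc.} 312 (1989).
\bibitem{Rub2} M. Rubin, On the reconstruction of $\aleph_0$-categorical structures from their automorphism groups, \emph{Proc. London Math. Soc.} 69 (1994).
\bibitem{Truss} J. K. Truss, Infinite permutation groups II. Subgroups of small index, \emph{J. Algebra} 120 (1989).
\bibitem{W} J. L. Wrigley, On topological groupoids that represent theories, arXiv:2306.16331.
\bibitem{W2} J. L. Wrigley, Topoi with enough points and topological groupoids, arXiv:2408.15848.
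\end{thebibliography}

\end{document}
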